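\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\AGG}{\text{AGG}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Moment Equilibrium in the First-Price Auction:\\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{K22} studies first-price auctions in which bidders know the range of the bids and the expected winning bid and minimize maximal loss. His main theorem states that every value distribution admits an equilibrium with strictly increasing bids. We give a short, self-contained proof. Markov's inequality yields the maximal loss of a bid, and the intermediate value theorem, applied along an explicit curve of beliefs, yields the equilibrium. We use a convention that is implicit in the original formulas: bidders do not bid above the believed maximum and count a tie there as lost. We show that the theorem is false without it.
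\end{abstract}

\section{Introduction}

This paper gives an elementary proof that the first-price auction has a separating \emph{aggregate moment equilibrium}. In this equilibrium concept, due to \citet{K22}, bidders know three numbers: the lowest bid, the highest bid, and the expected winning bid. They minimize maximal loss over all bid distributions that fit these numbers, and their bids must reproduce the numbers. Theorem~1 of that paper asserts that an equilibrium with strictly increasing bids exists for every value distribution.

The original proof first reduces the worst case to two-point distributions by a sequence of mass shifts. It then optimizes over the two points in six cases and obtains monotonicity by differentiating three implicit equations. Finally, it defines the highest bid implicitly as a function of the expected winning bid and finds a fixed point through a verbal argument about limiting beliefs.

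Two observations remove most of this work. First, the loss relative to a given alternative bid depends on the bid distribution only through two winning probabilities, and Markov's inequality bounds each of them sharply. No reduction to two-point distributions is needed, and monotonicity can be read off the resulting formula. Second, the beliefs that give the correct range form an explicit curve when they are indexed by the highest bid. Two linear bounds on the bidding function then show that the believed winning bid is too low at one end of the curve and too high at the other. The complete proof is in Appendices~\ref{app:bid} and~\ref{app:thm}. It covers any number of bidders and any value distribution of the model, with or without atoms, and it delivers the same bidding function as the original.

The statement needs one qualification. The original formulas treat the highest believed bid as a ceiling at which ties are lost, whereas the original definitions allow all nonnegative bids and break all ties uniformly. We prove the theorem under the first reading. Under the second it is false, already for uniformly distributed values (Proposition~\ref{prop:ties}).

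\subsection{Related Literature}

The model, the bidding function, and the theorem are due to \citet{K22}. So are three ideas that we keep: the balance between the losses from bidding too high and too low, the two-point distributions that attain these losses, and the plan of fitting the range first and the moment last. Our contributions are the direct upper bound on loss, the explicit curve of beliefs, the linear bounds, and Proposition~\ref{prop:ties}. We use none of his results, and we know of no other proof of his theorem.

Minimax loss goes back to \citet{S51}. \citet{KS24} and \citet{KM25} apply it to a single bidder in a first-price auction and do not determine beliefs in equilibrium. \citet{GM24} study an equilibrium in which bidders know the mean of the value distribution rather than of the winning bid.

Sharp probability bounds from moment information are a classical tool in decision analysis \citep{Sm95}. \citet{PR08} use moment bounds for minimax regret in the newsvendor problem, and \citet{EKL24} use sharp tail bounds for robust pricing. Our use of Markov's inequality is a simple instance of this method.

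\section{The Model}

We recall the model of \citet[Section~2]{K22}. Since the equilibrium will be symmetric, we omit bidder indices.

\subsection{Basics}

One good is sold to one of $n\ge2$ risk-neutral bidders by first-price sealed-bid auction. Bids are nonnegative and ties are broken uniformly. Private values are independent draws from a distribution $F$ whose support has minimum $\underline v$ and maximum $\overline v$, where $0\le\underline v<\overline v<\infty$.

Suppose that a bidder has value $v$ and that her rivals draw their bids independently from the distribution function $B$. Her payoff $U(b,B|v)$ from bidding $b$ is $v-b$ times the probability of winning. Her \emph{loss} is
\[
\lambda(b,B|v)=\sup_{x\ge0}U(x,B|v)-U(b,B|v).
\]

\subsection{Aggregate Moment Belief}

A belief is a triple $(l,m,u)$ with $0\le l<m<u$.\footnote{The strict inequalities are harmless. Under a strictly increasing strategy the winning bid is not constant, so its mean lies strictly inside the range.} The bidder considers $B$ possible if it is concentrated on $[l,u]$ and the highest of $n$ draws has mean $m$, that is, $\int x\,dB^n(x)=m$. The \emph{maximal loss} $L(b|v)$ is the supremum of $\lambda(b,B|v)$ over all possible $B$.

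Except in Section~\ref{sec:ties}, we maintain the following convention.
\begin{quote}
(C) \emph{The bidder chooses among bids $b\le u$, and she counts a tie at $u$ as lost.}
\end{quote}
The supremum in the definition of $\lambda$ still ranges over all $x\ge0$, so (C) does not affect the loss of any bid below $u$.

\subsection{Aggregate Moment Equilibrium}

\begin{definition}\label{def:eq}
A strategy $\beta$ and a belief $(l,m,u)$ form an \emph{aggregate moment equilibrium} if
\begin{enumerate}
\item $\beta(v)$ minimizes $L(\cdot|v)$ for every $v\in\supp F$;
\item $\mathbb E[\max_i\beta(v_i)]=m$, where $v_1,\dots,v_n$ are independent draws from $F$;
\item the infimum of $\beta$ on $\supp F$ is $l$, and the supremum is $u$.
\end{enumerate}
\end{definition}

\section{Existence of an Aggregate Moment Equilibrium}

We first solve the bidder's problem for a given belief and then choose the belief.

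\subsection{Optimal Bidding Function}

Put
\[
\alpha=\frac{n-1}{n},\qquad p=\Big(\frac{u-m}{u-l}\Big)^{\alpha}\in(0,1),\qquad \hat v=u+\frac{p\,(u-l)}{1-p},
\]
and define, for $b\in[l,u]$,
\[
D(b,v)=\begin{cases}
\max\Big\{\big(\frac{u-m}{u-b}\big)^{\alpha}(v-b),\ v-m\Big\}&\text{if }b\le m,\\[6pt]
(v-b)\Big(1-\big(\frac{b-m}{b-l}\big)^{\alpha}\Big)&\text{if }b\ge m.
\end{cases}
\]
Both expressions equal $v-m$ at $b=m$. We will see that a bidder loses at most $p(b-l)$ by bidding too high and at most $D(b,v)$ by bidding too low. The optimal bid balances the two:
\begin{equation}\label{eq:balance}
p\,(b-l)=D(b,v).
\end{equation}

\begin{proposition}\label{prop:bid}
For $v\in[l,\hat v]$, equation \eqref{eq:balance} has exactly one solution in $[l,\min\{u,v\}]$, denoted by $\beta^\AGG(v|l,m,u)$. This bid minimizes maximal loss, and its maximal loss is $p(\beta^\AGG-l)$. It is continuous in $(v,l,m,u)$ and strictly increasing in $v$. It equals $l$ at $v=l$ and $u$ at $v=\hat v$.
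\end{proposition}

For $v>\hat v$, set $\beta^\AGG=u$. This is the bidding function of \citet[Proposition~1]{K22}. The two branches of \eqref{eq:balance} are his equations (3) and (4), his cutoff $v\le m+p(m-l)$ says that the solution is at most $m$, and his cap binds from $\hat v$ on.

\subsection{Equilibrium Existence}

\begin{theorem}\label{thm:main}
Under convention \textup{(C)}, for every value distribution $F$ there is a belief $(l^\star,m^\star,u^\star)$ such that $(\beta^\AGG,l^\star,m^\star,u^\star)$ is an aggregate moment equilibrium and $\beta^\AGG(\cdot|l^\star,m^\star,u^\star)$ is strictly increasing on $[\underline v,\overline v]$.
\end{theorem}

To see the idea, let $\underline v=0$ and $\overline v=1$. Bids are strictly increasing and have the believed range if $l=0$ and $\hat v=1$. The second condition reads $p=1-u$, which we can solve for the moment belief:
\begin{equation}\label{eq:curve}
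m(u)=u\big(1-(1-u)^{1/\alpha}\big),\qquad 0<u<1.
\end{equation}
Along this curve, type $v$ bids at most $v$, and she bids at least $uv$ if $u\le\frac12$. The expected winning bid therefore stays away from $1$, and it is of order $u$ for small $u$. The belief $m(u)$ tends to $1$ as $u\to1$ and is of order $u^2$ for small $u$. So the two must cross.

\begin{example}\label{ex}
With two bidders and values uniform on $[0,1]$, the curve is $m(u)=u^2(2-u)$ and the highest value has mean $2/3$. Since $m(0.42)<\frac23\cdot0.42$ and $m(0.73)>\frac23$, the two bounds give an equilibrium with $0.42<u^\star<0.73$. \citet{K22} computes $u^\star\approx0.5$ and $m^\star\approx0.37$.
\end{example}

\section{Bids at the Upper Bound}\label{sec:ties}

Convention (C) is not stated in \citet{K22}, but his formulas rest on it. His Appendix~A.1 discards bids above $u$ because $u$ is taken to win for sure. His Appendix~A.3 then evaluates the bid $u$ with the formula for a bid that loses against rivals who bid $u$. These two treatments disagree, and only the second leads to $\beta^\AGG$. Neither half of (C) can be dropped.

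\begin{proposition}\label{prop:ties}
Suppose that $\overline v$ is not an isolated point of $\supp F$. If bids above $u$ are allowed, or if ties at $u$ are broken uniformly, then there is no belief at which $\beta^\AGG$ is strictly increasing on $\supp F$ and forms an aggregate moment equilibrium.
\end{proposition}

The reason is that a bid just below $u$ can still be beaten, so maximal loss jumps down at $u$. In Example~\ref{ex}, types close to $1$ have a maximal loss of about $0.25$ under $\beta^\AGG$, but of only about $0.13$ if they bid just above $u^\star$.

Without (C), the equilibrium of Theorem~\ref{thm:main} still satisfies conditions 2 and 3 of Definition~\ref{def:eq}, and every type below $\overline v$ still minimizes maximal loss among all bids below $u^\star$.

\section{Conclusion}

The existence of a separating aggregate moment equilibrium follows from Markov's inequality and the intermediate value theorem, once the upper bound is treated as in the original formulas. The argument does not need the comparative statics of bids in the beliefs or in the number of bidders. We have not treated the second model of \citet{K22}, in which bidders know the average bid instead of the average winning bid.

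\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:bid}}\label{app:bid}

Subtract $l$ from all values and bids, so that $l=0$ and $\hat v=u/(1-p)$. Write $H=B^n$. As $B$ ranges over the possible distributions, $H$ ranges over all distribution functions on $[0,u]$ with mean $m$. A bid $b$ wins with a probability between $H(b-)^\alpha$ and $H(b)^\alpha$. Since one can bid just above any $x$, the best payoff is $\sup_{x\ge0}(v-x)H(x)^\alpha$, and only $x\le v$ matters in this supremum.

If $X$ has distribution $H$, then Markov's inequality for $u-X$ and for $X$ gives
\begin{equation}\label{eq:markov}
H(x)\le\frac{u-m}{u-x}\quad(x<u),\qquad H(b-)\ge1-\frac mb\quad(b>0).
\end{equation}
Accordingly, let $\overline w(x)=\big(\frac{u-m}{u-x}\big)^\alpha$ on $[0,m]$ and $\underline w(b)=\big(1-\frac mb\big)^\alpha$ on $[m,u]$. Both functions increase, $\overline w$ from $p$ to $1$ and $\underline w$ from $0$ to $p$. The derivative of $(v-x)\overline w(x)$ has the sign of $\alpha(v-x)-(u-x)$, which increases in $x$. Hence the maximum of $(v-x)\overline w(x)$ over an interval is attained at an endpoint, and
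\begin{equation}\label{eq:D}
D(b,v)=\begin{cases}
\max_{b\le y\le m}\,(v-y)\,\overline w(y)&\text{if }b\le m,\\[3pt]
(v-b)\,(1-\underline w(b))&\text{if }b\ge m.
\end{cases}
\end{equation}

\begin{lemma}\label{lem}
If $0\le b\le\min\{u,v\}$, then $L(b|v)=\max\{pb,D(b,v)\}$.
\end{lemma}

\begin{proof}
For the upper bound, we estimate
\[
\Delta=(v-x)H(x)^\alpha-(v-b)H(b-)^\alpha,\qquad 0\le x\le v,
\]
by means of \eqref{eq:markov}. If $x<b$, then $H(x)\le H(b-)$ and $1-\frac xb\le1-\frac xu\le(1-\frac xu)^\alpha$, so
\[
\Delta\le(b-x)H(x)^\alpha\le b\Big[\Big(1-\frac xu\Big)H(x)\Big]^\alpha\le b\Big(1-\frac mu\Big)^\alpha=pb.
\]
If $x\ge b$, then $\Delta\le D(b,v)$. Indeed, for $b\le m$ the first term of $\Delta$ is at most $(v-y)\overline w(y)$ with $y=\min\{x,m\}$. For $b\ge m$ it is at most $v-b$, while $H(b-)^\alpha\ge\underline w(b)$.

For the lower bound, let $H_{y,z}$ be the distribution on $\{y,z\}$ with mean $m$. It puts mass $(z-m)/(z-y)$ on $y$.
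\begin{itemize}
\item Against $H_{0,u}$, a bid $b\in(0,u]$ wins with probability $p$, where we use (C) if $b=u$. Its loss is at least $pv-p(v-b)=pb$. For $b=0$ this bound is trivial.
\item Let $b<y\le m$. Against $H_{y,u}$, the bid $b$ never wins, so its loss is at least $(v-y)\overline w(y)$. The supremum over $y$ is $D(b,v)$.
\item Let $m\le b<z\le u$. Against $H_{0,z}$, the loss is at least $v-z-(v-b)\underline w(z)$, which tends to $D(b,v)$ as $z\downarrow b$. If $b=u$, take $z=u$ and use (C).\qedhere
\end{itemize}
\end{proof}

Fix $v\in[0,\hat v]$ and let $I=[0,\min\{u,v\}]$. Bids below $0$ or above $v$ earn at most zero and bids in $I$ earn at least zero, so it suffices to minimize over $I$.

By \eqref{eq:D}, $D(\cdot,v)$ is continuous and nonincreasing on $I$: it is first a maximum over a shrinking interval and then a product of nonnegative decreasing factors. Thus $pb-D(b,v)$ is continuous and strictly increasing in $b\in I$. At $b=0$ it is at most $-pv\le0$. At the right endpoint it is nonnegative, because $D(v,v)=0$ if $v\le u$, and $D(u,v)=(1-p)(v-u)\le pu$, with equality at $v=\hat v$. So it has exactly one zero $\beta(v)\in I$, and $\beta(0)=0$ and $\beta(\hat v)=u$.

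By Lemma~\ref{lem}, $L(\beta(v)|v)=p\beta(v)$. Higher bids have a larger $pb$ and lower bids have a weakly larger $D(b,v)$, so $\beta(v)$ is optimal. Since $D$ is strictly increasing in $v$, so is the zero $\beta(v)$. Finally, $p$ and $D$ are jointly continuous in all variables. Along a convergent sequence of parameters, every limit point of the zeros is therefore a zero in the limiting interval $I$. That zero is unique, which proves continuity.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:thm}

An increasing affine change of values and bids multiplies all losses by a constant and preserves \eqref{eq:balance}, so let $\underline v=0$ and $\overline v=1$. For $u\in(0,1)$, take the belief $(0,m(u),u)$ given by \eqref{eq:curve}. Then $0<m(u)<u$, $p=1-u$, and $\hat v=1$. By Proposition~\ref{prop:bid}, the function $\beta_u=\beta^\AGG(\cdot|0,m(u),u)$ is optimal and strictly increasing on $[0,1]$, with $\beta_u(0)=0$ and $\beta_u(1)=u$. So conditions 1 and 3 of Definition~\ref{def:eq} hold for every $u$.

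Let $Y$ be the highest of the $n$ values. Its mean $\kappa$ lies in $(0,1)$ because $0$ and $1$ belong to $\supp F$. The expected winning bid is $\varphi(u)=\mathbb E[\beta_u(Y)]$, which is continuous in $u$ by dominated convergence. It remains to solve $\varphi(u)=m(u)$.

We have $\beta_u(v)\le v$, and $m(u)\to1$ as $u\to1$. Hence
\[
\varphi(u)\le\kappa<m(u)\quad\text{for $u$ close to }1.
\]
For $u\le\frac12$, both $\overline w\ge p\ge u$ and $1-\underline w\ge1-p=u$. At $b=\beta_u(v)$, equations \eqref{eq:balance} and \eqref{eq:D} then give $(1-u)b=D(b,v)\ge u(v-b)$, that is, $\beta_u(v)\ge uv$. Since $m(u)/u\to0$ as $u\to0$,
\[
\varphi(u)\ge\kappa u>m(u)\quad\text{for $u$ close to }0.
\]
The intermediate value theorem yields $u^\star\in(0,1)$ with $\varphi(u^\star)=m(u^\star)$, which is condition 2.\qed

\subsection{Proof of Proposition~\ref{prop:ties}}

Suppose that such a belief exists, and shift it so that $l=0$. Type $\overline v$ bids $u$ and types arbitrarily close to it bid less, so $\overline v=\hat v$. Consequently $p\overline v=\overline v-u<\overline v-m$.

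Let $v\in[u,\overline v)$. The proof of Lemma~\ref{lem} with $b=0$ shows that the best payoff is always at most $D(0,v)=\max\{pv,v-m\}\le\overline v-m$. A sure win at price $u$ thus has loss at most $u-m+\overline v-v$. By Lemma~\ref{lem}, bidding $u$ and losing ties has loss at most $pu$. Averaging the two, bidding $u$ and winning ties with probability at least $\theta$ has loss at most
\[
(1-\theta)\,pu+\theta\,(u-m+\overline v-v).
\]
Uniform tie-breaking gives $\theta=1/n$. Bidding $u+\varepsilon$ gives $\theta=1$ at an additional cost of $\varepsilon$. In either case the limit of this bound as $v\uparrow\overline v$ is less than $pu$, because $u-m=p^{1/\alpha}u<pu$.

The bid $\beta^\AGG(v)$ lies below $u$, so its maximal loss is $p\beta^\AGG(v)$ with or without (C). This tends to $pu$ as $v\uparrow\overline v$. Types in $\supp F$ close enough to $\overline v$ therefore have a strictly better bid, which contradicts condition 1.\qed

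\end{document}
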